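\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Feedback cyclization over Noetherian rings]
{Reachable Systems of Large Input Rank over Noetherian Rings Are
Feedback Cyclizable}
\author{Claude}
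\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose $(A,B)$ is a reachable pair of matrices over a commutative
Noetherian ring $R$ of Krull dimension $d$. When $R$ is a field,
Heymann's lemma supplies a matrix $K$ and a vector $u$ such that $Bu$
is cyclic for $A+BK$. Consequently feedback can assign any
characteristic polynomial. The lemma is known to fail over $\ZZ$ and
$\RR[y]$. We prove that it holds over $R$ whenever $B$ has rank at least
$d+2$ modulo every maximal ideal, and that $d+2$ cannot in general be
lowered to $d+1$.

It follows that every reachable system over $R$, of any state
dimension, becomes cyclizable once $d+1$ integrators are adjoined.
Some systems need $d$, and $d$ are enough over a polynomial ring in $d$
variables over a field. Over a principal ideal domain one integrator
always suffices. This is optimal, and it settles the dynamic feedback
cyclization problem for these rings.
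\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ring $R$ and positive integers $n$ and $m$. A
\df{system} over $R$, with $n$ states and $m$ inputs, is a pair of
matrices $A\in R^{n\times n}$ and $B\in R^{n\times m}$. It is
\df{reachable} if the columns of
\[
  \begin{pmatrix} B & AB & \cdots & A^{n-1}B\end{pmatrix}
\]
generate $R^n$. A \df{feedback} $K\in R^{m\times n}$ replaces $A$ by
$A+BK$. For an integer $q\ge 0$, the \df{augmentation of order $q$} of
$(A,B)$ is the system
\[
  \left(\begin{pmatrix} A&0\\0&0_q\end{pmatrix},\
        \begin{pmatrix} B&0\\0&I_q\end{pmatrix}\right).
\]
It is reachable if $(A,B)$ is. The $q$ new states are called
\df{integrators}, and a feedback for the augmentation is a
\df{dynamic feedback of order $q$} for $(A,B)$. The basic example is
$R=\RR[y_1,\dots,y_d]$, where the $y_j$ stand for parameters or for
incommensurate delay operators \cite{Mor,Son}.

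This article concerns when feedback can make a system reachable from a
single input. Here is a special case of what is proved.
{\it If $(A,B)$ is a reachable system over $\RR[y_1,\dots,y_d]$, then
a dynamic feedback of order $d$ makes it reachable from a single input
and assigns it any prescribed characteristic polynomial, no matter how
large $n$ is. If $B(y)$ has rank at least $d+2$ for every $y\in\CC^d$,
then no integrators are needed.}

The terminology for the general statements is set up in Subsections
\ref{sec:cyc} and \ref{sec:rank}. The main result, Theorem
\ref{thm:main}, is in Subsection \ref{sec:static}. Its consequences for
dynamic feedback and for families of systems are in Subsections
\ref{sec:dynamic} and \ref{sec:families}, and Subsection \ref{sec:guide}
outlines the remaining sections.

\subsection{Cyclization and coefficient assignment}
\label{sec:cyc}
The system $(A,B)$ is \df{(feedback) cyclizable} if there are
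$K\in R^{m\times n}$ and $u\in R^m$ such that
\begin{equation}
\label{eq:krylov}
 \begin{pmatrix} Bu & (A+BK)Bu & \cdots & (A+BK)^{n-1}Bu\end{pmatrix}
\end{equation}
is invertible over $R$. It is \df{coefficient assignable} if every monic
$\chi\in R[s]$ of degree $n$ is the characteristic polynomial of $A+BK$
for some $K$. A cyclizable system is coefficient assignable
(Lemma \ref{lem:assign}). \df{Heymann's lemma} \cite{Hey} says that
every reachable system over a field is cyclizable.

\begin{remark}
Heymann's lemma extends to semilocal rings \cite{Son}, but Bumby,
Sontag, Sussmann and Vasconcelos \cite{BSSV} showed that it fails over
$\ZZ$ and $\RR[y]$. Over polynomial rings, coefficient assignment is
known for systems whose Kronecker indices do not vary with the
parameters \cite{Byr}. Parameter dependent forms of the lemma, under
additional hypotheses, are used in recent work on ensemble control
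\cite{SW}.

Much of the literature treats weaker conclusions. One is pole
assignment, in which $\chi$ must split into linear factors over $R$
\cite{Mor,HS,BKU,VW}. Another is reduction to several inputs instead of
one \cite{Sae}.
\end{remark}

\subsection{The rank of the input matrix}
\label{sec:rank}
From now on all rings are commutative, Noetherian and of finite Krull
dimension. For a prime ideal $\fp$ of $R$, let $\kappa(\fp)$ be the
field of fractions of $R/\fp$ and put
\[
  \delta(\fp)=\dim R/\fp .
\]
The image over $\kappa(\fp)$ of a matrix or vector $X$ is written
$X(\fp)$. The \df{input rank} of $(A,B)$ at $\fp$ is $\rank B(\fp)$.
It can only decrease as $\fp$ grows, and for a reachable system it is
never zero.

\subsection{Static feedback}
\label{sec:static}
Our main theorem says that Heymann's lemma can fail only when the input
rank is small compared with the dimension. It does not require any rank
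to be constant.

\begin{theorem}
\label{thm:main}
Suppose $(A,B)$ is a reachable system with $n$ states over $R$. If
\begin{equation}
\label{eq:hyp}
  \rank B(\fp)\ \ge\ \min\{n,\ \delta(\fp)+2\}
\end{equation}
for every prime $\fp$, then $(A,B)$ is cyclizable. Moreover, $K$ and $u$
can be chosen so that the matrix \eqref{eq:krylov} is a product of
elementary matrices.

In particular, $(A,B)$ is cyclizable if $B$ has rank at least $\dim R+2$
modulo every maximal ideal.
\end{theorem}

\begin{remark}
The bound $\dim R+2$ is the one in Bass's stable range theorem
\cite{Bas}, which is used in the proof. So is the basic element method
of Eisenbud and Evans \cite{EE}. Methods of this kind have been applied
before to pole assignment \cite{HS,VW}.
\end{remark}

\subsection{Dynamic feedback}
\label{sec:dynamic}
Emre and Khargonekar \cite{EK} showed that dynamic feedback restores
coefficient assignment over an arbitrary ring. In fact every reachable
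system has a cyclizable augmentation whose order is quadratic in $n$
(see Remark \ref{rem:quadratic}). The \df{dynamic feedback cyclization
problem} asks how small the order can be made. It was studied by Brewer
and Klingler \cite{BK} and, for principal ideal domains, by Brewer,
Klingler and Schmale \cite{BKS}; see also \cite{HL}. As far as we know,
all previous bounds valid for every reachable system grow with $n$, even
within the class of principal ideal domains.

\begin{theorem}
\label{thm:dynamic}
Suppose $(A,B)$ is a reachable system over a ring $R$ of dimension $d$.
\begin{itemize}
\item[(cyc)] The augmentation of order $d+1$ is cyclizable. If $R$ is a
domain which is factorial or of dimension one, then the augmentation of
order $d$ is cyclizable.
\item[(coef)] If $R$ is a domain, then some augmentation of order at most
$d$ is coefficient assignable.
\end{itemize}
In particular, one integrator suffices over every principal ideal domain
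and every Dedekind domain.
\end{theorem}

The following examples limit any improvement of the two theorems.

\begin{proposition}
\label{prop:sharp}
There are reachable systems with the following properties.
\begin{itemize}
\item[(pid)] A system over $\RR[y]$ which is not coefficient assignable.
\item[(stat)] For each even $d\ge4$, a system over a domain of dimension
$d$ which has input rank $d+1$ at every prime and is not coefficient
assignable.
\item[(dyn)] For each $d\ge1$, a system over a domain of dimension $d$
which has no cyclizable augmentation of order less than $d$.
\end{itemize}
\end{proposition}

Item (pid) is classical and is included for completeness. It shows that
the optimal order for the class of principal ideal domains is exactly
one. For the class of all rings of dimension $d$, the optimal order for
cyclization is $d$ or $d+1$. We do not know whether $d+1$ is ever needed.

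\subsection{Families of systems}
\label{sec:families}
For a nonempty set $P\subseteq\RR^d$, let $R_P$ be the ring of quotients
$f/g$ of real polynomials in $y_1,\dots,y_d$ such that $g$ has no zero on
$P$. For $\FF=\RR$ or $\CC$, let $\cS_\nu(\FF)$ be the vector space of
systems over $\FF[y_1,\dots,y_d]$ with $n$ states, $m$ inputs and entries
of degree at most $\nu$.

\begin{corollary}
\label{cor:families}
\leavevmode
\begin{itemize}
\item[(rat)] Suppose $(A,B)$ is a system over $R_P$ and $(A(y),B(y))$ is
reachable for each $y\in P$. Then its augmentation of order $d$ is
cyclizable over $R_P$. If $\rank B(y)\ge d+2$ for each $y\in P$, then
$(A,B)$ itself is cyclizable.
\item[(gen)] If $m\ge d+2$, then every system in $\cS_\nu(\FF)$ outside a
proper algebraic subset is cyclizable over $\FF[y_1,\dots,y_d]$.
\end{itemize}
\end{corollary}

\begin{remark}
Lee and Olbrot \cite{LO} found that the threshold for generic
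reachability over a polynomial ring in $d$ variables is $m=d+1$. By item
(gen), one further input gives generic cyclizability.
\end{remark}

\subsection{Reader's guide}
\label{sec:guide}
Section \ref{sec:traj} recasts cyclization as the search for a trajectory
which is a basis. Section \ref{sec:pre} collects the commutative algebra.
Section \ref{sec:adm} shows how to lengthen a trajectory while keeping
the inputs in general position, and how to turn an approximate trajectory
into an exact one. These two steps are combined in Section
\ref{sec:proof} to prove Theorem \ref{thm:main} by induction on the
dimension. Section \ref{sec:examples} contains the examples and depends
only on Section \ref{sec:traj}. Theorem \ref{thm:dynamic} and Corollary
\ref{cor:families} are deduced in Section \ref{sec:consequences}.

\section{Trajectories and Cyclic Vectors}
\label{sec:traj}
Given a system $(A,B)$, let $N=BR^m\subseteq R^n$. A \df{trajectory of
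length $k$} is a sequence $x_1,\dots,x_k$ in $R^n$ such that, with
$x_0=0$,
\[
   x_{j+1}-Ax_j\in N \qquad (0\le j<k).
\]
The case $k=0$ is allowed. The next lemma is the observation behind
Hautus's proof of Heymann's lemma \cite{Hau}.

\begin{lemma}
\label{lem:traj}
A matrix $X\in\GL_n(R)$ has the form \eqref{eq:krylov} if and only if its
columns form a trajectory.
\end{lemma}

\begin{proof}
The columns of \eqref{eq:krylov} plainly form a trajectory. Conversely,
suppose the columns of $X$ satisfy $x_{j+1}=Ax_j+Bu_j$ for $0\le j<n$.
Since they are a basis, there is a $K$ with $Kx_j=u_j$ for $1\le j<n$ and
$Kx_n=0$. Then $x_j=(A+BK)^{j-1}Bu_0$.
\end{proof}

A trajectory of the augmentation of order $q$ is a sequence $(x_j,z_j)$
in which $(x_j)$ is a trajectory of $(A,B)$ and the $z_j\in R^q$ are
arbitrary. Lemma \ref{lem:traj} therefore gives the following criterion.

\begin{lemma}
\label{lem:aug}
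The augmentation of order $q$ is cyclizable if and only if $(A,B)$ has a
trajectory of length $n+q$ whose $n\times(n+q)$ matrix can be completed,
by adding $q$ rows, to an invertible matrix. In that case the
augmentation of order $q+1$ is cyclizable too.
\end{lemma}

For the last assertion, append the state $Ax_{n+q}$ and use
$(0,\dots,0,1)$ as the new row.

\begin{remark}
\label{rem:quadratic}
A reachable system can be steered from any state to any other in $n$
steps. Hence some trajectory of length $n^2$ visits all the standard
basis vectors $e_1,\dots,e_n$, and Lemma \ref{lem:aug} applies with
$q=n^2-n$. This recovers the known quadratic bound.
\end{remark}

We also record a standard fact.

\begin{lemma}
\label{lem:assign}
If $b,Fb,\dots,F^{n-1}b$ is a basis of $R^n$ and $\chi$ is monic of
degree $n$, then $F+bf$ has characteristic polynomial $\chi$ for some row
vector $f$. In particular, cyclizable systems are coefficient assignable.
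\end{lemma}

\begin{proof}
We have $\det(sI-F-bf)=\det(sI-F)-f\adj(sI-F)b$. The coefficient of
$s^{n-1-i}$ in $\adj(sI-F)b$ is $F^ib$ plus a combination of
$b,\dots,F^{i-1}b$. These $n$ coefficients form a basis, so the values of
$f$ on them can be prescribed.
\end{proof}

\section{Preliminaries: elementary matrices and a basic element
construction}
\label{sec:pre}
This section states the theorem of Bass that we use and proves a variant
of the basic element theorem.

\subsection{Elementary matrices}
An \df{elementary matrix} is one of the form $I+a\,e_ie_j^T$ with
$a\in R$ and $i\ne j$. Those of size $n$ generate the group $E_n(R)$. A
vector is \df{unimodular} if its entries generate $R$, or equivalently if
it is nonzero at every prime.

\begin{theorem}[Bass \cite{Bas}]
\label{thm:bass}
If $r\ge\dim R+2$, then every unimodular vector in $R^r$ is the first
column of a matrix in $E_r(R)$.
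\end{theorem}

For $0\le k\le n$, let $\Gamma_k(R)$ be the subgroup of $E_n(R)$
generated by the elementary matrices with $j>k$. These groups decrease
with $k$, and $\Gamma_0(R)=E_n(R)$. Right multiplication by an element of
$\Gamma_k(R)$ does not change the first $k$ columns of a matrix. Further,
\begin{equation}
\label{eq:gamma}
 \begin{pmatrix} I_k & C\\ 0& S\end{pmatrix}
 =\begin{pmatrix} I_k & 0\\ 0& S\end{pmatrix}
  \begin{pmatrix} I_k & C\\ 0& I\end{pmatrix}\in\Gamma_k(R)
\end{equation}
for all $S\in E_{n-k}(R)$ and $C\in R^{k\times(n-k)}$. For every ideal
$J$, the map $\Gamma_k(R)\to\Gamma_k(R/J)$ is onto, because the
generators lift.

\subsection{A basic element construction}
For a submodule $U\subseteq R^n$, let $U(\fp)$ be the subspace of
$\kappa(\fp)^n$ spanned by the vectors $v(\fp)$ with $v\in U$.

\begin{lemma}
\label{lem:finite}
Let $t$ and $c$ be integers. If
$\dim U(\fp)\ge\min\{t,\delta(\fp)+c\}$ for every prime $\fp$, then only
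finitely many primes satisfy $\dim U(\fp)=\delta(\fp)+c<t$.
\end{lemma}

\begin{proof}
Fix $0\le r<t$. The set $Y=\{\fp:\dim U(\fp)\le r\}$ is defined by the
vanishing of minors, so it is closed and has finitely many minimal
elements. By hypothesis $\delta\le r-c$ on $Y$. Since $\delta$ strictly
increases when a prime is replaced by a smaller one, every $\fp\in Y$
with $\delta(\fp)=r-c$ is minimal in $Y$.
\end{proof}

\begin{lemma}
\label{lem:avoid}
Let $\fp_1,\dots,\fp_r$ be distinct primes, and let $f_i$ be a nonzero
polynomial in $m$ variables over $\kappa(\fp_i)$. Suppose
$\deg f_i\le1$ whenever $\fp_i$ is maximal. Then there is a $c\in R^m$
with $f_i(c(\fp_i))\neq0$ for all $i$.
\end{lemma}

\begin{proof}
Number the primes so that $\delta(\fp_i)$ is nondecreasing. Then
$\fp_j\not\subseteq\fp_i$ for $j<i$. Suppose $c$ works for all $j<i$, and
choose $a\notin\fp_i$ lying in $\fp_j$ for all $j<i$. For each
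$z\in R^m$ the vector $c+az$ still works for $j<i$. Over $\kappa(\fp_i)$,
the polynomial $z\mapsto f_i(c+az)$ is nonzero and has the same degree as
$f_i$. It remains to see that it has a nonzero value on $(R/\fp_i)^m$. If
$\fp_i$ is maximal, this holds because $R/\fp_i=\kappa(\fp_i)$ and the
degree is at most one. Otherwise it holds because $R/\fp_i$, being a
domain but not a field, is infinite.
\end{proof}

When $\cC$ is empty, the next lemma is a case of the Eisenbud--Evans
theorem \cite{EE}. We follow their method of eliminating one generator at
a time, and carry the extra conditions along.

\begin{lemma}
\label{lem:basic}
Let $V\subseteq R^n$ be a submodule with $\dim V(\fp)=k$ for every $\fp$.
Let $v_0,\dots,v_m\in R^n$ and put $U=V+Rv_0+\dots+Rv_m$. Let $\cC$ be a
finite set of primes, and for $\fp\in\cC$ let $H_\fp$ be a subspace of
$\kappa(\fp)^n$ containing $V(\fp)$. Suppose
\begin{itemize}
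\item[(a)] $\dim U(\fp)\ge k+\min\{m+1,\delta(\fp)+1\}$ for every $\fp$;
and
\item[(b)] $U(\fp)\not\subseteq H_\fp$ for every $\fp\in\cC$.
\end{itemize}
Then there is a $v\in v_0+Rv_1+\dots+Rv_m$ such that
$v(\fp)\notin V(\fp)$ for every $\fp$ and $v(\fp)\notin H_\fp$ for every
$\fp\in\cC$.
\end{lemma}

\begin{proof}
Induct on $m$. If $m=0$, take $v=v_0$. Suppose $m\ge1$. Given
$c=(c_0,\dots,c_{m-1})\in R^m$, put
\[
  v_i'=v_i+c_iv_m\quad(0\le i<m),\qquad U'=V+Rv_0'+\dots+Rv_{m-1}'.
\]
It suffices to choose $c$ so that $U'$ satisfies (b) and
\begin{equation}
\label{eq:aprime}
  \dim U'(\fp)\ge k+\min\{m,\delta(\fp)+1\}
\end{equation}
for every $\fp$.

Let $\cD$ be the set of primes with
$\dim U(\fp)=k+\delta(\fp)+1<k+m+1$. It is finite by Lemma
\ref{lem:finite}. Outside $\cD$ we have
$\dim U(\fp)\ge k+\min\{m+1,\delta(\fp)+2\}$. Since $U=U'+Rv_m$,
inequality \eqref{eq:aprime} holds there for every $c$.

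If $\fp\in\cD$, there are $\alpha_0,\dots,\alpha_m\in\kappa(\fp)$, not
all zero, with $\sum\alpha_iv_i(\fp)\in V(\fp)$. The polynomial
$g_\fp(c)=\sum_{i<m}\alpha_ic_i-\alpha_m$ is nonzero, and
\[
  \sum_{i<m}\alpha_iv_i'(\fp)\equiv g_\fp(c(\fp))\,v_m(\fp)
  \pmod{V(\fp)}.
\]
Thus $g_\fp(c(\fp))\ne0$ implies $U'(\fp)=U(\fp)$, and hence
\eqref{eq:aprime} at $\fp$.

If $\fp\in\cC$, choose a linear functional $\lambda$ which vanishes on
$H_\fp$ but not on $U(\fp)$. It vanishes on $V(\fp)$, so
$\lambda(v_i(\fp))\neq0$ for some $i\le m$. Consequently one of the
polynomials $\lambda(v_i(\fp))+c_i\lambda(v_m(\fp))$, $0\le i<m$, is
nonzero. Call it $h_\fp$. If $h_\fp(c(\fp))\ne0$, then
$U'(\fp)\not\subseteq H_\fp$. In particular $\dim U'(\fp)\ge k+1$, which
is \eqref{eq:aprime} when $\fp$ is maximal.

Now put $f_\fp=g_\fp$ on $\cD\setminus\cC$ and $f_\fp=h_\fp$ on
$\cC\setminus\cD$. On $\cC\cap\cD$, put $f_\fp=h_\fp$ if $\fp$ is maximal
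and $f_\fp=g_\fp h_\fp$ otherwise. Lemma \ref{lem:avoid}, applied to
these polynomials, provides the required $c$.
\end{proof}

\section{Admissible Trajectories and Corrections}
\label{sec:adm}
Throughout this section $(A,B)$ is a reachable system with $n$ states.
Over a field, any independent trajectory of length less than $n$ can be
lengthened. Over a ring, a careless choice of the early states can use up
the input directions on a large set of primes. The following condition
prevents this.

Given a trajectory $x_1,\dots,x_k$, let $V_0=0$ and $W_0=N$, and put
\[
  V_j=Rx_1+\dots+Rx_j\quad(1\le j\le k),\qquad
  W_j=N+AV_{j-1}\quad(1\le j\le k+1).
\]
Since $x_j\equiv Ax_{j-1}$ modulo $N$,
\begin{equation}
\label{eq:W}
  W_k=N+V_k \qquad\text{and}\qquad W_{k+1}=N+V_k+RAx_k.
\end{equation}
The trajectory is \df{admissible} if, for every prime $\fp$, we have
$\dim V_k(\fp)=k$ and
\begin{equation}
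\label{eq:adm}
   \dim W_j(\fp)\ge\min\{n,\ j+\delta(\fp)+1\}\qquad(0\le j\le k+1).
\end{equation}
As $W_0=W_1=N$, hypothesis \eqref{eq:hyp} says exactly that the
trajectory of length zero is admissible.

\subsection{Adding a state}

\begin{lemma}
\label{lem:step}
If $n-k\ge\dim R+2$, then every admissible trajectory of length $k$
extends to an admissible trajectory of length $k+1$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:basic} with $V=V_k$, with $v_0=Ax_k$, and with
$v_1,\dots,v_m$ the columns of $B$. By \eqref{eq:W}, $U=W_{k+1}$. By
\eqref{eq:adm} and the assumption on $n-k$,
\[
  \dim U(\fp)\ge\min\{n,k+\delta(\fp)+2\}=k+\delta(\fp)+2,
\]
so condition (a) holds. The set
\[
  \cC=\{\fp:\dim U(\fp)=k+\delta(\fp)+2<n\}
\]
is finite by Lemma \ref{lem:finite}. For $\fp\in\cC$, let
\[
  H_\fp=\{z\in\kappa(\fp)^n: A(\fp)z\in U(\fp)\}.
\]
This subspace contains $V_k(\fp)$, because $AV_k\subseteq W_{k+1}$. Also,
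$U(\fp)$ is a proper subspace containing $N(\fp)$, so by reachability it
is not invariant under $A(\fp)$. In other words
$U(\fp)\not\subseteq H_\fp$, which is condition (b).

Let $x_{k+1}\in Ax_k+N$ be the vector supplied by Lemma \ref{lem:basic}.
Then $x_1,\dots,x_{k+1}$ is a trajectory, and $\dim V_{k+1}(\fp)=k+1$ for
every $\fp$. It remains to check that $W_{k+2}=U+RAx_{k+1}$ satisfies
\[
  \dim W_{k+2}(\fp)\ge\min\{n,k+\delta(\fp)+3\}.
\]
If $\fp\notin\cC$, then $U(\fp)$ is already this large. If $\fp\in\cC$,
then $x_{k+1}(\fp)\notin H_\fp$, so $\dim W_{k+2}(\fp)=\dim U(\fp)+1$.
\end{proof}

\subsection{Correcting an approximate trajectory}
Once $n-k\le\dim R+1$, neither Lemma \ref{lem:step} nor Theorem
\ref{thm:bass} applies. At that stage, however, $N+V_k$ is all of $R^n$
away from a closed set of smaller dimension. The next lemma shows that it
is enough to finish the trajectory on a thickening of that set.

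\begin{lemma}
\label{lem:correct}
Let $x_1,\dots,x_k$ be a trajectory with $k\le n$, and let $J$ be an
ideal with $JR^n\subseteq N+V_k$. Suppose $g_0,\dots,g_n\in R^n$ satisfy
$g_j=x_j$ for $0\le j\le k$ and
\[
   g_{j+1}-Ag_j\in N+J^nR^n\qquad(k\le j<n).
\]
Then the trajectory extends to a trajectory $x_1,\dots,x_n$ with
$x_j-g_j\in V_k$ for all $j$.
\end{lemma}

\begin{proof}
With the convention $J^0=R$, we have for each $e\ge1$
\begin{equation}
\label{eq:power}
   J^eR^n\subseteq J^{e-1}(N+V_k)\subseteq N+J^{e-1}V_k.
\end{equation}
We construct the states so that $x_j-g_j\in J^{n-j}V_k$ for
$k\le j\le n$. This holds for $j=k$. If it holds for some $j<n$, then
\[
  g_{j+1}-Ax_j=(g_{j+1}-Ag_j)-A(x_j-g_j)\in N+J^{n-j}R^n.
\]
By \eqref{eq:power} there is a $w\in J^{n-j-1}V_k$ with
$g_{j+1}-w-Ax_j\in N$. Put $x_{j+1}=g_{j+1}-w$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}
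An invertible matrix over a quotient of $R$ need not lift to an
invertible matrix over $R$, but a product of elementary matrices does.
For this reason the induction is carried out for the following stronger
statement.

\begin{proposition}
\label{prop:induct}
Suppose $(A,B)$ is reachable and $0\le k\le n$. If the first $k$ columns
of $G\in\GL_n(R)$ form an admissible trajectory, then there is an
$E\in\Gamma_k(R)$ such that the columns of $GE$ form a trajectory.
\end{proposition}

\begin{proof}
We induct on $d=\dim R$, starting from the zero ring, for which $d=-1$
and there is nothing to prove. For fixed $d\ge0$ we use descending
induction on $k$. If $k=n$, take $E=I$. Suppose $k<n$, and let
$x_1,\dots,x_k$ be the first $k$ columns of $G$.

First suppose $n-k\ge d+2$. By Lemma \ref{lem:step}, the trajectory has
an admissible extension by a state $x_{k+1}$. Write
\[
  x_{k+1}=G\begin{pmatrix}a\\ b\end{pmatrix},
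  \qquad a\in R^k,\quad b\in R^{n-k}.
\]
Since $x_{k+1}(\fp)\notin V_k(\fp)$ for every $\fp$, the vector $b$ is
unimodular. By Theorem \ref{thm:bass} it is the first column of some
$S\in E_{n-k}(R)$. Choose $C\in R^{k\times(n-k)}$ with first column $a$,
and let $E_1\in\Gamma_k(R)$ be the matrix in \eqref{eq:gamma}. The first
$k+1$ columns of $GE_1$ are $x_1,\dots,x_{k+1}$. By the induction on $k$,
there is an $E_2\in\Gamma_{k+1}(R)$ such that the columns of $GE_1E_2$
form a trajectory. Take $E=E_1E_2$.

Now suppose $n-k\le d+1$. Let $J$ be the annihilator of $R^n/W_k$. By
\eqref{eq:W}, $JR^n\subseteq N+V_k$. A prime $\fp\supseteq J$ lies in the
support of $R^n/W_k$, so $\dim W_k(\fp)\le n-1$ by Nakayama's lemma.
Inequality \eqref{eq:adm} with $j=k$ then gives
\[
   \delta(\fp)\le n-k-2\le d-1.
\]
Hence $\bar R=R/J^n$ has dimension less than $d$.

Over $\bar R$ the system is still reachable and $G$ is still invertible.
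The primes of $\bar R$ are the primes of $R$ containing $J$, with the
same residue fields and the same values of $\delta$. So the image of
$x_1,\dots,x_k$ is admissible, and the induction on $d$ applies over
$\bar R$. Lift the resulting element of $\Gamma_k(\bar R)$ to
$E_1\in\Gamma_k(R)$. The columns $g_1,\dots,g_n$ of $GE_1$ begin with
$x_1,\dots,x_k$ and form a trajectory modulo $J^n$. By Lemma
\ref{lem:correct}, there is a trajectory $x_1,\dots,x_n$ with
$x_j-g_j\in V_k$ for all $j$. Its matrix therefore has the form
\[
   GE_1\begin{pmatrix} I_k & C\\ 0& I\end{pmatrix},
\]
which belongs to $G\,\Gamma_k(R)$ by \eqref{eq:gamma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:hyp} the trajectory of length zero is admissible.
Proposition \ref{prop:induct}, with $k=0$ and $G=I$, gives an
$E\in E_n(R)$ whose columns form a trajectory. By Lemma \ref{lem:traj},
$E$ has the form \eqref{eq:krylov}. For the last assertion, the rank of
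$B$ at a prime is at least its rank at any maximal ideal containing that
prime.
\end{proof}

\section{Three examples}
\label{sec:examples}
This section proves the three items of Proposition \ref{prop:sharp}.

\subsection{An example on the line}
This example is of the kind found in \cite{BSSV}. Over $\RR[y]$, let
\[
  A=\begin{pmatrix}0&0\\ y&0\end{pmatrix},\qquad
  B=\begin{pmatrix}1&0\\0&1-y^2\end{pmatrix}.
\]
The system is reachable, because $e_1$, $(1-y^2)e_2$ and $ye_2$ generate
$\RR[y]^2$. For any $K$, the $(2,1)$ entry of $A+BK$ equals $\pm1$ at
$y=\pm1$, so it vanishes at some real point. There $A+BK$ is triangular
and has real eigenvalues. Hence $s^2+1$ cannot be assigned, which proves
item (pid).

\subsection{An example on the sphere}
For $d\ge1$, let
\[
  \Lambda=\RR[y_0,\dots,y_d]/(y_0^2+\dots+y_d^2-1).
\]
This is a Noetherian domain of dimension $d$, and its elements define
continuous functions on the sphere $S^d$. Write $y$ for the column with
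entries $y_0,\dots,y_d$. Suppose $d\ge4$ is even, put $n=d+2$, and let
\[
  A=\begin{pmatrix}0_{d+1}&0\\ y^T&0\end{pmatrix},\qquad
  B=\begin{pmatrix}I_{d+1}\\0\end{pmatrix}.
\]
The input rank is $d+1$ at every prime. The system is reachable because
$ABy=e_n$.

Suppose $F=A+BK$ has characteristic polynomial
$\prod_{j=1}^{n/2}(s^2+j^2)$. The planes $\ker(F(y)^2+j^2I)$ then form
vector bundles over $S^d$ whose direct sum is $S^d\times\RR^n$. The
$j$-th of them is a complex line bundle, with complex structure $F/j$.
Since $H^2(S^d;\ZZ)=0$, it has a nowhere vanishing continuous section
$t_j$. The matrix $T$ with columns $t_1,Ft_1,\dots,t_{n/2},Ft_{n/2}$ is
continuous and invertible on $S^d$, and $F_0=T^{-1}FT$ is constant.

As $F_0$ has no real eigenvalue, the rows $\lambda$ and $\lambda F_0$ are
independent for every nonzero real row $\lambda$. Thus the spaces
$\ker\lambda\cap\ker\lambda F_0$ form a vector bundle over
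$\RR^n\setminus\{0\}$, a space homotopy equivalent to $S^{d+1}$. The map
$y\mapsto e_n^TT(y)$ from $S^d$ to this space is null-homotopic, so the
pullback of the bundle is trivial. On the other hand $e_n^TF=e_n^TA$, so
$T(y)$ carries the fiber of the pullback at $y$ onto
\[
  \ker e_n^T\cap\ker e_n^TA(y)=\{(w,0):w\in\RR^{d+1},\ y^Tw=0\}.
\]
Hence the tangent bundle of $S^d$ is trivial. This is false for even $d$,
and item (stat) follows.

\subsection{An example on projective space}
Let $d\ge1$, and let $R$ be the subalgebra of $\Lambda$ generated by the
products $y_iy_j$. Since $\Lambda$ is finite over $R$, the ring $R$ is a
Noetherian domain of dimension $d$. Its elements are even functions on
$S^d$.

Put $n=2^d$. There are pairwise anticommuting real $n\times n$ matrices
$Q_0,\dots,Q_d$ with $Q_i^2=I$. To construct them, start with the
$1\times1$ matrix $1$. At each step replace every $Q_i$ by
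$Q_i\oplus(-Q_i)$ and adjoin
$\left(\begin{smallmatrix}0&I\\ I&0\end{smallmatrix}\right)$. The matrix
$Q=\sum y_iQ_i$ satisfies $Q^2=I$. Let $Z$ be the shift, given by
$Ze_j=e_{j+1}$ for $j<n$ and $Ze_n=0$, and put
\[
   A=QZQ,\qquad B=Qe_1y^T.
\]
Both matrices have entries in $R$. Since $A^{j-1}B=Qe_jy^T$, the columns
of $B,\dots,A^{n-1}B$ generate a module containing $y_iQw$ for all $i$
and all $w\in\RR^n$. It therefore contains $\sum_iy_iQQ_iw=w$, and the
system is reachable.

Let $q<d$, and let $x_1,\dots,x_{n+q}$ be a trajectory, say
$x_{j+1}=Ax_j+Bu_j$. The $q+1\le d$ functions $y^Tu_0,\dots,y^Tu_q$ are
odd. By the Borsuk--Ulam theorem they have a common zero on $S^d$. At
that point $x_1=\dots=x_{q+1}=0$, so the matrix of the trajectory has
rank at most $n-1$. By Lemma \ref{lem:aug} the augmentation of order $q$
is not cyclizable. This proves item (dyn).

\section{Dynamic feedback and families}
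\label{sec:consequences}
Each integrator raises the input rank by one. Theorem \ref{thm:dynamic}
therefore follows directly from Theorem \ref{thm:main}, except for
systems over a domain whose input rank is identically one. We treat those
first.

\begin{lemma}
\label{lem:rankone}
Suppose $R$ is a domain, $(A,B)$ is reachable, and $B$ has rank one over
the field of fractions of $R$.
\begin{itemize}
\item[(coef)] The system $(A,B)$ is coefficient assignable.
\item[(cyc)] If $R$ is factorial, then $(A,B)$ is cyclizable. If
$\dim R=1$, then the augmentation of order one is cyclizable.
\end{itemize}
\end{lemma}

\begin{proof}
The $2\times2$ minors of $B$ vanish, and in each localization of $R$ at a
prime some entry of $B$ is a unit. The column containing that entry
generates $N$ there. Thus $N$ is projective of rank one. By reachability
the map
\[
  R^n\otimes N\to R^n,\qquad e_j\otimes l\mapsto A^{j-1}l,
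\]
is onto. Both modules are projective of rank $n$, so it is an
isomorphism. It identifies $N$ with $e_1\otimes N$. By the
Cayley--Hamilton theorem it identifies $A$ with $C\otimes1$, where $C$ is
the companion matrix of $\det(sI-A)$ with $Ce_j=e_{j+1}$ for $j<n$.

To prove item (coef), let $\chi$ be monic of degree $n$. Lemma
\ref{lem:assign} gives a row $f$ such that $C+e_1f$ has characteristic
polynomial $\chi$. The endomorphism of $R^n$ corresponding to
$e_1f\otimes1$ has image in $N$, so it equals $BK$ for some $K$. Over the
field of fractions, $A+BK$ is similar to $C+e_1f$. Hence its
characteristic polynomial is $\chi$.

For item (cyc), suppose first that $R$ is factorial. Then $N$ is free,
and for a generator $b$ the vectors $b,Ab,\dots,A^{n-1}b$ form a basis.
Now suppose $\dim R=1$. A projective module of rank one over such a ring
is generated by two elements \cite{For}, say $N=Rl_1+Rl_2$. Consider the
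trajectory
\[
  x_1=l_1,\qquad x_j=A^{j-1}l_1+A^{j-2}l_2\quad(2\le j\le n+1).
\]
If $l_1(\fp)\ne0$, then $l_2(\fp)$ is a multiple of $l_1(\fp)$, and
$x_1,\dots,x_n$ is a basis at $\fp$ by triangularity. If $l_1(\fp)=0$,
then $l_2(\fp)\neq0$, and $x_2,\dots,x_{n+1}$ is a basis at $\fp$. So the
maximal minors of the $n\times(n+1)$ matrix of the trajectory generate
$R$. By cofactor expansion, a row can be added to give determinant one.
Now apply Lemma \ref{lem:aug}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dynamic}]
The augmentation of order $q$ has input rank $\rank B(\fp)+q\ge q+1$ at
$\fp$. For $q=d+1$ it is cyclizable by Theorem \ref{thm:main}.

Now let $R$ be a domain. If $B$ has rank one over the field of fractions,
the remaining assertions follow from Lemmas \ref{lem:rankone} and
\ref{lem:aug}. Otherwise consider the augmentation of order $d$. At the
zero prime its input rank is at least $d+2$. At any other prime
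$\delta(\fp)\le d-1$, and its input rank is at least
$d+1\ge\delta(\fp)+2$. By Theorem \ref{thm:main} it is cyclizable, and
hence coefficient assignable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:families}]
We begin with item (rat). The ring $R_P$ is a localization of
$\RR[y_1,\dots,y_d]$, so it is Noetherian, factorial and of dimension at
most $d$. If generators $f_1,\dots,f_r$ of an ideal have no common zero
in $P$, then the ideal contains the unit $\sum f_i^2$. Thus every maximal
ideal is the kernel of evaluation at a point of $P$. It follows that
$(A,B)$ is reachable over $R_P$. The first assertion now follows from
Theorem \ref{thm:dynamic} and Lemma \ref{lem:aug}, and the second from
Theorem \ref{thm:main}.

For item (gen), let $Y$ be an algebraic set of constant complex systems,
of codimension at least $c$. Evaluation at any $y\in\CC^d$ maps
$\cS_\nu(\CC)$ linearly onto the constant systems. Hence
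\[
  \{(A,B,y)\in\cS_\nu(\CC)\times\CC^d:(A(y),B(y))\in Y\}
\]
has codimension at least $c$. For $(A,B)$ outside a proper algebraic
subset of $\cS_\nu(\CC)$, the set $\{y:(A(y),B(y))\in Y\}$ therefore has
dimension at most $d-c$, and is empty if $c>d$. A proper algebraic subset
of $\cS_\nu(\CC)$ meets $\cS_\nu(\RR)$ in a proper algebraic subset, so
this statement applies to both choices of $\FF$.

First let $Y$ be the set of unreachable systems. For each of them there
are a nonzero row $\lambda$ and a scalar $\mu$ with
$\lambda A=\mu\lambda$ and $\lambda B=0$. These are $n+m$ independent
affine conditions on $(A,B)$, and they depend on $n$ parameters. So $Y$
has codimension at least $m>d$. A generic system is thus reachable at
every complex point, and by the Nullstellensatz it is reachable over
$\FF[y_1,\dots,y_d]$.

Next, for each $r<\min\{m,n\}$, let $Y$ be the set where $\rank B\le r$.
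Its codimension is $(n-r)(m-r)\ge d+2-r$. For a generic system, then,
$\{y:\rank B(y)\le r\}$ is empty or has dimension at most $r-2$.
Consequently a prime with $\rank B(\fp)=r$ has $\delta(\fp)\le r-2$. At
every other prime the input rank is $\min\{m,n\}\ge\min\{n,d+2\}$. So
\eqref{eq:hyp} holds, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
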